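\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\half}{\tfrac12}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{\bf Lie bialgebroids over closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that compactness of the base restricts the local structure of a Lie bialgebroid. Over a closed manifold, every reductive isotropy Lie algebra of the double is itself the double of a Lie bialgebra. For a real reductive Lie algebra, the dynamical Yang--Baxter equation of Liu and Xu has a solution on some closed Poisson manifold if and only if it has a constant solution.
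\end{abstract}

\section{Introduction}

A Lie bialgebroid $(A,A^*)$ over a manifold $M$ \cite{MX} is the same thing as a pair of transverse Dirac structures in a Courant algebroid $E=A\oplus A^*$, its double \cite{LWX}. If $\rho$ is the anchor of $E$, each point $x\in M$ carries a Lie algebra with an invariant metric of split signature, the {\em isotropy Lie algebra}
$$\f d_x=\ker\rho_x/\operatorname{im}\rho_x^* .$$
When $M$ is a point, $\f d_x$ is the Drinfeld double of a Lie bialgebra. In general the transversality of $A$ and $A^*$ does not descend to $\f d_x$, and $\f d_x$ need not be a Drinfeld double.

Liu and Xu \cite{LX} described Lie bialgebroids near regular points. For the transitive Lie algebroid $A=TM\oplus(M\times\f g)$, the coboundary structures are the sections $\Lambda$ of $\wedge^2A$ such that
\begin{equation}\label{dybe}
\half[\Lambda,\Lambda]=\Omega ,\qquad \Omega\in(\wedge^3\f g)^{\f g}.
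\end{equation}
The components of $\Lambda$ are a Poisson tensor $\pi$, a tensor $\theta\in\f X(M)\otimes\f g$ and a function $\tau:M\to\wedge^2\f g$. Equation (\ref{dybe}) is their dynamical Yang--Baxter equation coupled with $(\pi,\theta)$. Its constant solutions $r\in\wedge^2\f g$ are the solutions of the modified classical Yang--Baxter equation. Locally the dynamical equation is much easier to satisfy. For a compact simple $\f g$ and one of the two signs of $\Omega$ there is no constant solution, but there are dynamical solutions on a ball \cite{EV,AM}.

In this paper we ask which of these local structures occur over a closed manifold, that is, a nonempty compact manifold without boundary. In the reductive case nothing is gained over a point. Recall that a real reductive Lie algebra is {\em quasi-split} if it has a Borel subalgebra defined over $\R$. Split and complex Lie algebras are quasi-split, while compact simple ones and $\f{so}(n,1)$, $n\geq4$, are not. We prove the following.

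\begin{enumerate}
\item For any Lie bialgebroid over a closed manifold, and at any point, a reductive isotropy Lie algebra is quasi-split and is a Drinfeld double (Theorem \ref{hasse}). No regularity is assumed. Along a compact leaf with arbitrary isotropy, we determine exactly which Levi subalgebras and metrics on them occur (Corollary \ref{levi}).
\item For reductive $\f g$, Equation (\ref{dybe}) has a solution on some closed manifold if and only if it has a constant solution (Theorem \ref{main2}).
\end{enumerate}
It follows that there are Courant algebroids which are doubles near every point, and split globally into two Lagrangian subbundles, but are not doubles. It also follows that a compact nonabelian connected Lie group $G$ cannot act freely on a closed quasi-Poisson $G$-manifold. We do not decide the solvability of (\ref{dybe}) on closed manifolds for nonreductive $\f g$, where we only obtain necessary conditions.

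Constant solutions for real simple $\f g$ were studied by Cahen, Gutt and Rawnsley \cite{CGR}, and Manin triples in complex reductive Lie algebras were classified by Delorme \cite{De}. Transitive Lie bialgebroids were studied further in \cite{CL}, and Equation (\ref{dybe}) was related to quasi-Poisson manifolds in \cite{Xu}. The exchange $r$-matrices of \cite{BFP} are constructed on open subsets of a group where the Cartan $3$-form is exact. The same form gives our first obstruction, although we are given no map from $M$ to a group. Ariel, Rubio and Zambon \cite{ARZ} recently found obstructions for a {\em given} Dirac structure to have a Dirac complement. Cort\'es and David \cite{CD} found restrictions on the isotropy of transitive Courant algebroids with nondegenerate generalized complex structures.

Two known ideas enter the proofs. Section 2 uses a Lie algebroid version of Gottlieb's observation that a fibration with finite dimensional fibre cannot kill an odd spherical class \cite{Go}. Section 3 treats the center of $\f g$ by bounding the curvature of a symplectic fibration with holomorphic sections, as in Polterovich's work on K-area \cite{Po}. Here this is done in a possibly noncompact symplectic leaf.

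\section{The isotropy of the double}

Write $B=A^*$. We use the Dorfman bracket on $E$, and put $T(e_1,e_2,e_3)=\la[e_1,e_2],e_3\ra$. Thus
\begin{equation}\label{ax}
\begin{aligned}
T(e_1,e_2,e_3)+T(e_1,e_3,e_2)&=\rho(e_1)\la e_2,e_3\ra,\\
T(e_1,e_2,e_3)+T(e_2,e_1,e_3)&=\rho(e_3)\la e_1,e_2\ra .
\end{aligned}
\end{equation}
By a {\em leaf} we mean a leaf of the singular foliation $\rho(E)$. Both $E$ and its Dirac structures $A,B$ restrict to each leaf. This section is devoted to the following theorem and its algebraic consequences.

\begin{thm}\label{main1}
Let $(A,A^*)$ be a Lie bialgebroid over $M$, and $x\in M$. Let $\f s$ be a simple ideal of a Levi subalgebra of $\f d_x$, on which the metric is not zero. Assume that
\begin{enumerate}
\item[(a)] the leaf through $x$ is compact, or
\item[(b)] $M$ is closed and $\f s$ is an ideal of $\f d_x$.
\end{enumerate}
Then $\f s$ is quasi-split.
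\end{thm}

The proof takes four lemmas. The first gives the obstruction. Let $K=SU(2)$, with Lie algebra $\f k$, and denote by $\xi^L$ the left invariant vector field of $\xi\in\f k$.

\begin{lem}\label{gott}
Let $\cc$ be a Lie algebroid over a nonempty manifold $X$, and $\Phi:\cc\to TK$ a Lie algebroid morphism. Suppose that there is a linear map $\f k\to\Gamma(\cc)$, $\xi\mapsto s_\xi$, such that $s_\xi$ is $\Phi$-related to $\xi^L$ and has complete anchor. If $\nu$ is a volume form on $K$, then $\Phi^*\nu$ is not exact.
\end{lem}

\pf The base map $X\to K$ is a submersion, and it is onto by completeness. Restricting $\ker\Phi$ to the fibre over $g\in K$ gives a Lie algebroid $\cc_g$. Suppose that $d\omega=\Phi^*\nu$. Then $\omega$ restricts to a class $w_g\in H^2(\cc_g)$.

Let $S\subset\f k$ be the smallest sphere on which $\exp=-1$. The section $s(p,\xi)=(s_\xi(p),0)$ of the product Lie algebroid $\cc\times TS$ has complete anchor. It therefore generates a flow of automorphisms $F_t$, which covers the flow $f_t(g,\xi)=(g\exp t\xi,\xi)$ on $K\times S$. By Cartan's formula,
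$$F_1^*\omega-\omega=d\int_0^1F_t^*(i_s\omega)\,dt+(\Phi\times\mathrm{id})^*\int_0^1f_t^*(i_{\xi^L}\nu)\,dt .$$
Restrict this to $\cc_g\times TS$, which $F_1$ maps to $\cc_{-g}\times TS$. The last term becomes a $2$-form $\gamma$ on $S$. Since $(t,\xi)\mapsto g\exp t\xi$ covers $K$ once, we have $\int_S\gamma=\pm\int_K\nu\neq0$. Hence $F_1^*w_{-g}=w_g+[\gamma]$, and
$$F_1^*(w_{-g}^{\,n})=w_g^{\,n}+n\,w_g^{\,n-1}[\gamma].$$
Integrating over $S$, we see that $w_{-g}^{\,n}=0$ implies $w_g^{\,n-1}=0$, for every $g$ and every $n\geq1$. But all $w_g^{\,n}$ vanish for large $n$, because $\cc$ has finite rank. By descending induction $1=0$ in $H^0(\cc_g)$, a contradiction. \qed\medskip

We now restrict $E$, $A$ and $B$ to the leaf $O$ through $x$, and write $\f d=\f d_x$. For $e\in\ker\rho_y$ let $\bar e$ be its class in $\f d_y$. The formula $\nabla_q\bar e=\overline{[q,e]}$ is $C^\infty(O)$-linear in $q\in\Gamma(E)$. It defines a flat action of $E$ on the bundle $(\f d_y)_{y\in O}$ by skew derivations. Since $\rho$ is onto $TO$, the isometric Lie algebra isomorphisms $u:\f d\to\f d_y$ form a principal bundle $P\to O$. The Lie algebroid $B$ acts on $P$ through $\nabla$.

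Consider the fibre product
$$C=\{(a,b)\in A\oplus B\ |\ \rho(a)=\rho(b)\}.$$
The map $(a,b)\mapsto a-b$ identifies $C$ with the vector bundle $\ker\rho$, and $C$ is a Lie algebroid under the componentwise bracket. Let it act on $P$ through its second component. On the action Lie algebroid $C\ltimes P$ define
$$\vartheta(a,b)=u^{-1}(\overline{a-b})\in\f d,\qquad
\omega\big((a_1,b_1),(a_2,b_2)\big)=\la a_1,b_2\ra-\la a_2,b_1\ra ,$$
where $u\in P$ is the base point. Let $\eta(v_1,v_2,v_3)=\la[v_1,v_2],v_3\ra$ be the Cartan cocycle of $\f d$.

\begin{lem}\label{pw}
The map $\vartheta:C\ltimes P\to\f d$ is a fibrewise surjective Lie algebroid morphism, and $d\omega=\vartheta^*\eta$.
\end{lem}

\pf Let $c_i=(a_i,b_i)$ be sections of $C$. Put $e_i=a_i-b_i$ and $X_i=\rho(a_i)=\rho(b_i)$. Modulo $\operatorname{im}\rho^*$ we have
$$[a_1,a_2]-[b_1,b_2]\equiv[b_1,e_2]-[b_2,e_1]+[e_1,e_2].$$
Read in the frame $u$, this is the Maurer--Cartan equation
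$$\vartheta([c_1,c_2])=c_1\cdot\vartheta(c_2)-c_2\cdot\vartheta(c_1)+[\vartheta(c_1),\vartheta(c_2)].$$
Surjectivity holds because $C\cong\ker\rho$.

Next put $g_{ij}=\la a_i,b_j\ra$. By (\ref{ax}),
\begin{align*}
T(a_1,b_2,a_3)&=T(a_3,a_1,b_2)+X_1g_{32},\\
T(b_1,a_2,a_3)&=T(a_2,a_3,b_1)+X_3g_{21}-X_2g_{31},
\end{align*}
and similarly with $a$ and $b$ exchanged. Also $T$ vanishes on $A$ and on $B$. Expanding, we obtain
$$T(e_1,e_2,e_3)=\sum_{\rm cyc}\big(X_1(g_{23}-g_{32})-T(a_1,a_2,b_3)+T(b_1,b_2,a_3)\big).$$
The left side is $\vartheta^*\eta(c_1,c_2,c_3)$ and the right side is $d\omega(c_1,c_2,c_3)$. \qed\medskip

The second identity extends the Polyakov--Wiegmann formula, which is the case of a point.

Assume now that $\f s$ satisfies the hypotheses of Theorem \ref{main1} but is not quasi-split. In case (a) we replace $M$ by $O$, so that $M$ is closed in both cases. The algebra $\f s$ has no complex structure. Hence the metric on it is $c\kappa$, where $\kappa$ is its Killing form and $c\neq0$. In a minimal parabolic subalgebra $\f p=\f m\oplus\f a\oplus\f n$ of $\f s$, the compact algebra $\f m$ is not abelian. So $\f m'=[\f m,\f m]$ contains a copy of $\f k=\f{su}(2)$. As $\kappa$ is negative definite on $\f m$, we have $\eta|_{\f k}\neq0$. Put
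$$\f h=\f k\oplus\f n\oplus\f r,$$
where $\f r$ is the radical of $\f d$. This is a subalgebra with radical $\f n\oplus\f r$. Let $p:\f h\to\f k$ be the projection, and let $|\cdot|$ be the norm on $\f m$ given by $-\kappa$.

Choose a Euclidean metric on $A$ over $M$ and the dual metric on $B$, and declare $A$ and $B$ orthogonal. The pairing then identifies $E$ isometrically with its dual. Since $\ker\rho_y=(\operatorname{im}\rho_y^*)^\perp$, the same holds for $\f d_y$ with its quotient norm. A frame $u\in P$ transfers this norm to a norm $\|\cdot\|_u$ on $\f d$. The bracket of $\f d_y$ is computed from the structure functions of $E$ in a local frame, and $M$ is compact. So there is a constant $C_0$ such that
\begin{equation}\label{bound}
\|[v,w]\|_u\leq C_0\|v\|_u\|w\|_u\qquad\mbox{for all }u\in P .
\end{equation}
The group of frames is in general not compact, so the norms $\|\cdot\|_u$ are not uniformly equivalent. The next lemma is where the parabolic subalgebra is needed.

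\begin{lem}\label{lift}
There is a constant $C_1$ such that, for all $u\in P$ and $\xi\in\f k$, some $v\in\f h$ satisfies $p(v)=\xi$ and $\|v\|_u\leq C_1|\xi|$.
\end{lem}

\pf All constants below are independent of $u$. Let $q:\f d\to\f s$ be the projection along $\f r$ and the other simple ideals of the Levi subalgebra. On the subalgebra $\f c=q^{-1}(\f p)$ consider the functional $\lambda(w)=\kappa(\xi,q(w))$.

The algebra $\f m'$ is a quotient of $\f c$, and $\lambda(w)=\kappa(\xi,w')$, where $w'$ is the image of $w$ in $\f m'$. Since $\f m'$ is compact semisimple, $|w'|$ is at most a constant times the spectral radius of $\operatorname{ad}w'$ on $\f m'$. The eigenvalues of this operator are eigenvalues of $\operatorname{ad}w$ on $\f d$. By (\ref{bound}) they are at most $C_0\|w\|_u$ in modulus. Therefore
$$|\lambda(w)|\leq C_2|\xi|\,\|w\|_u,\qquad w\in\f c .$$
Extend $\lambda$ to $\f d$ with the same bound. The extension vanishes on $\ker q\subset\f c$, so it equals $\kappa(z,q(\cdot))$ for some $z\in\f s$. Moreover $z-\xi$ is $\kappa$-orthogonal to $\f p$, which means that $z\in\xi+\f n$.

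In case (b), $\ker q$ commutes with $\f s$ and is therefore orthogonal to it. The extension is then $c^{-1}\la z,\cdot\ra$. By self-duality $\|z\|_u\leq|c|C_2|\xi|$, and we take $v=z$.

In case (a), the Killing form of $\f d_y/\operatorname{rad}\f d_y$ defines an injective bundle map $\f d_y/\operatorname{rad}\f d_y\to\f d_y^*$ over the compact manifold $O$. It is uniformly bounded below. In the frame $u$, it sends the class of $z$ to the extension of $\lambda$. Hence $z+\f r$ contains an element $v$ with $\|v\|_u\leq C_1|\xi|$. \qed\medskip

By Lemma \ref{pw}, $\vartheta^{-1}(\f h)$ is a Lie subalgebroid of $C\ltimes P$. Let $H$ be the simply connected group of $\f h$. The algebroid $\vartheta^{-1}(\f h)$ acts on $H$ by the vector fields $\vartheta(\cdot)^L$. Let $\cc$ be the resulting action Lie algebroid over $P\times H$, and $\Psi:\cc\to TH$ the natural morphism.

For $\xi\in\f k$ and $u\in P$, let $s_\xi(u)$ be the element of least norm in $C\cong\ker\rho$ with $\vartheta(s_\xi(u))\in p^{-1}(\xi)\subset\f h$. It is smooth in $u$ and linear in $\xi$. We regard $s_\xi$ as a section of $\cc$.

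\begin{lem}\label{complete}
The anchor of $s_\xi$ is a complete vector field on $P\times H$.
\end{lem}

\pf Let $(u(t),h(t))$, $0\leq t<t_0<\infty$, be an integral curve, and $y(t)$ its projection to $O$. Then $\dot y=\rho(b(t))$, where $b(t)\in B$ is bounded by Lemma \ref{lift}. So $y(t)$ converges in $M$ to a point $y_0$.

Near $y_0$ write $b(t)=\sum\beta_i(t)b_i$ in a local frame of $B$, with bounded coefficients $\beta_i$. The time dependent vector field $\sum\beta_i(t)\rho(b_i)$ is tangent to every leaf. By uniqueness for differential equations with bounded measurable time dependence, $y(t)$ coincides near $t_0$ with the solution ending at $y_0$ inside the leaf of $y_0$. Thus $y_0\in O$, and the convergence holds in the manifold topology of $O$.

In a local trivialization of $P$, the frame $u(t)$ solves a linear equation with bounded coefficients, so it converges in $P$. Consequently $h^{-1}\dot h=\vartheta(s_\xi(u(t)))$ is bounded, and $h(t)$ converges too. Negative times are treated by replacing $\xi$ with $-\xi$. \qed\medskip

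\noindent{\bf Proof of Theorem \ref{main1}.}
Suppose that $\f s$ is not quasi-split. The group $H$ is the semidirect product of $K$ and a simply connected solvable group, so it retracts onto $K$. Let $p:H\to K$ also denote the projection. Let $\eta_H$ and $\nu$ be the left invariant forms on $H$ and $K$ defined by $\eta$. Then $\nu$ is a volume form. The closed forms $\eta_H$ and $p^*\nu$ agree on $K$, so $\eta_H=p^*\nu+d\beta$ for some $2$-form $\beta$.

Put $\Phi=Tp\circ\Psi$. By Lemma \ref{pw},
$$\Phi^*\nu=d(\omega-\Psi^*\beta).$$
On the other hand, the sections $s_\xi$ satisfy the hypotheses of Lemma \ref{gott}, by Lemma \ref{complete}. This is a contradiction. \qed\medskip

\begin{thm}\label{hasse}
Let $\f d$ be a real reductive Lie algebra with an invariant metric of split signature. The following are equivalent:
\begin{enumerate}
\item $\f d\cong\f d_x$ for some Lie bialgebroid over a closed manifold and some point $x$;
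\item $\f d$ is quasi-split;
\item $\f d$ is the double of a Lie bialgebra.
\end{enumerate}
If they hold, every Lagrangian subalgebra of $\f d$ has a complementary Lagrangian subalgebra.
\end{thm}

\pf The metric is nonzero on every simple ideal of $\f d$, so (1) implies (2) by Theorem \ref{main1}(b). Clearly (3) implies (1).

Assume (2), and let $\f t\oplus\f u_\pm$ be opposite real Borel subalgebras, with nilradicals $\f u_\pm$. The metric on $\f t$ has split signature. If $V_\pm\subset\f t$ are complementary Lagrangian subspaces, then $V_\pm\oplus\f u_\pm$ are complementary Lagrangian subalgebras. This proves (3).

Now let $\f l$ be a Lagrangian subalgebra. By \cite[Theorem 1]{De}, there is a parabolic subalgebra of $\f d_\C$ whose nilradical lies in $\f l_\C$, and whose Levi factor has derived algebra $\f m_1\oplus\f m_2$, with $\f l_\C$ containing the graph of an isomorphism $\f m_1\to\f m_2$. Choose Borel subalgebras of $\f m_1$ and $\f m_2$ that are opposite under this isomorphism. Add the center of the Levi factor and the opposite nilradical. The result is a Borel subalgebra $\f b$ with $\f l_\C+\f b=\f d_\C$.

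This condition on $\f b$ is Zariski open. The variety of Borel subalgebras is smooth and irreducible and has a real point, so its real points are Zariski dense. Hence there is a real Borel subalgebra $\f b=\f t\oplus\f u$ with $\f l+\f b=\f d$. Since $\f u=\f b^\perp$, we get $\f l\cap\f u=0$. The image of $\f l\cap\f b$ in $\f t$ is Lagrangian. If $V$ is a Lagrangian complement to it, then $V\oplus\f u$ is a Lagrangian subalgebra complementary to $\f l$. \qed

\begin{cor}\label{levi}
Let $\f s$ be a real semisimple Lie algebra with an invariant symmetric form $b$. The following are equivalent:
\begin{enumerate}
\item $(\f s,b)$ is a Levi subalgebra of $\f d_x$, with the restricted metric, for some Lie bialgebroid and some point $x$ of a compact leaf;
\item the same holds for the double of some Lie bialgebra;
\item $b$ vanishes on every simple ideal of $\f s$ that is not quasi-split.
\end{enumerate}
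\end{cor}

\pf By Theorem \ref{main1}(a), we need only show that (3) implies (2). Write $\f s=\f s_0\oplus\f s_1$ with $\f s_0=\ker b$. Give an abelian algebra $\R^m$ a metric that makes the signature of $\f s_1\oplus\R^m$ split. This sum is a Drinfeld double by Theorem \ref{hasse}, and so is its product with $\f s_0\ltimes\f s_0^*$. \qed

\section{Transitive Lie bialgebroids}

In this section $A=TM\oplus(M\times\f g)$. We consider Lie bialgebroids whose differential is $d_*=[\Lambda,\cdot]+\delta$, where $\delta:\f g\to\wedge^2\f g$ is a $1$-cocycle and
\begin{equation}\label{mc}
\delta\Lambda+\half[\Lambda,\Lambda]=\varphi\in\wedge^3\f g,\qquad\delta^2+[\varphi,\cdot]=0 .
\end{equation}
When $H^1(M)=0$, these are all the Lie bialgebroid structures on $A$ \cite[Theorems 3.1 and 3.2]{LX}.

Equations (\ref{mc}) imply $\delta\varphi=\delta^2\Lambda+[\varphi,\Lambda]=0$. So $(\f g,\delta,\varphi)$ is a Lie quasi-bialgebra. Let $\f d(\delta,\varphi)=\f g\oplus\f g^*$ be its double \cite{Dr}, with signs chosen so that the graph of $r\in\wedge^2\f g$ is a subalgebra exactly when $\delta r+\half[r,r]=\varphi$. Write $\mathbb TM=TM\oplus T^*M$ for the standard Courant algebroid. By the twisting construction of \cite{Ro}, the first equation in (\ref{mc}) says that the graph of $\Lambda$ is a Dirac structure in the product $\mathbb TM\times\f d(\delta,\varphi)$. This product is then the double of $(A,A^*)$, and its isotropy at every point is $\f d(\delta,\varphi)$. Applying Theorem \ref{hasse} to the Lagrangian subalgebra $\f g$, we obtain:

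\begin{cor}\label{const}
If $M$ is closed and $\f d(\delta,\varphi)$ is reductive, then $\delta r+\half[r,r]=\varphi$ for some $r\in\wedge^2\f g$. Thus, after the gauge transformation $(\Lambda,\delta)\mapsto(\Lambda-r,\delta+[r,\cdot])$, we have $\varphi=0$, and $(\f g,\delta)$ is a Lie bialgebra.
\end{cor}

We turn to Equation (\ref{dybe}), where $\delta=0$ and $\varphi=\Omega$. Suppose first that $\f g$ is simple, with centroid $\mathbb K=\R$ or $\C$, and that $\Omega\neq0$. Identify $\f g^*$ with $\f g$ by the Killing form. The bracket $\wedge^2\f g^*\to\f g$ in $\f d(0,\Omega)$ is then the bracket of $\f g$ multiplied by some nonzero $\mu\in\mathbb K$. Hence
$$\f d(0,\Omega)\cong\f g\otimes_{\mathbb K}\mathbb K[t]/(t^2-\mu).$$
We say that $\Omega$ is of {\em real type} if $\mathbb K=\R$ and $\mu>0$. In that case the double is $\f g\oplus\f g$. In the other cases it is a complex semisimple Lie algebra.

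If $\f g=\f z\oplus\bigoplus\f g_i$ is reductive, with center $\f z$ and simple ideals $\f g_i$, then $\f g_i$ and $\wedge^2\f g_i$ have no invariants. So $\Omega=\Omega_{\f z}+\sum\Omega_i$, with $\Omega_{\f z}\in\wedge^3\f z$ and $\Omega_i\in(\wedge^3\f g_i)^{\f g_i}$.

\begin{thm}\label{main2}
Let $\f g$ be a real reductive Lie algebra and $\Omega\in(\wedge^3\f g)^{\f g}$. The following are equivalent:
\begin{enumerate}
\item Equation (\ref{dybe}) has a solution on some closed manifold;
\item $\half[r,r]=\Omega$ for some $r\in\wedge^2\f g$;
\item $\Omega_{\f z}=0$, and $\f g_i$ is quasi-split whenever $\Omega_i$ is of real type.
\end{enumerate}
For an arbitrary real Lie algebra $\f g$, condition (1) implies (2) and (3) for the image of $\Omega$ in every reductive quotient.
\end{thm}

The simple ideals are covered by Section 2. For the center we need the following fact about Poisson manifolds. Hamiltonian vector fields are normalized by $\omega_F(X_f,\cdot)=df$ on each symplectic leaf $(F,\omega_F)$.

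\begin{pro}\label{anomaly}
Let $(M,\pi)$ be a closed Poisson manifold. Let $\theta_v$ be Poisson vector fields depending linearly on $v\in\R^3$, and let $\tau:\wedge^2\R^3\to C^\infty(M)$ be linear. Suppose that
$$[\theta_v,\theta_w]=X_{\tau(v,w)},\qquad\sum_{\rm cyc}\theta_{v_1}\tau(v_2,v_3)=c\det(v_1,v_2,v_3)$$
for a constant $c$. Then $c=0$.
\end{pro}

If a probability measure were invariant under all the $\theta_v$, we could simply integrate. But these vector fields commute only up to Hamiltonian ones, and we have no such measure at our disposal. We work instead in a symplectic leaf $F$ of minimal dimension, with the metric induced by a Riemannian metric on $M$.

\begin{lem}\label{geom}
The leaf $F$ has bounded curvature and positive injectivity radius. The form $\omega_F$ and its inverse are bounded.
\end{lem}

\pf The set $M_0$ where $\pi$ has minimal rank is closed, hence compact. Near a point of $M_0$, Weinstein's splitting theorem writes $\pi$ as the product of a symplectic ball $U$ and a Poisson structure $\pi'$ with a zero. There $M_0=U\times\{\pi'=0\}$, and $F$ is a union of plaques $U\times\{z\}$. Finitely many slightly shrunk charts of this kind cover $M_0$. Hence there is an $\varepsilon>0$ such that the $\varepsilon$-ball about any point of $F$ lies in one of these plaques. The metrics and symplectic forms of the plaques belong to finitely many compact smooth families, and the bounds follow. \qed\medskip

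Let $\phi_v$ be the time one flow of $\theta_v$. Consider the diffeomorphism $(v,y)\mapsto(v,\phi_v(y))$ of $\R^3\times M$, and let $h_w$ be the pullback of the vector field $(w,\theta_w)$. The derivative of $\phi_v$ in the direction $w$ is $(\phi_v)_*\int_0^1\phi_{tv}^*\theta_w\,dt$. Therefore the $M$-component of $h_w$ is
$$\phi_v^*\theta_w-\int_0^1\phi_{tv}^*\theta_w\,dt=\int_0^1t\,\phi_{tv}^*[\theta_v,\theta_w]\,dt ,$$
that is,
\begin{equation}\label{hor}
h_w=(w,X_{f_{v,w}}),\qquad f_{v,w}=\int_0^1t\,\tau(v,w)\circ\phi_{tv}\,dt .
\end{equation}
In particular the $h_w$ are tangent to $\R^3\times F$, where they define a symplectic connection over $\R^3$. Define a $2$-form $\tilde\omega$ on $\R^3\times F$ as follows: it equals $\omega_F$ on vertical vectors, horizontal and vertical vectors are orthogonal, and $\tilde\omega(h_w,h_{w'})=\tau(w,w')\circ\phi_v$.

\begin{lem}\label{coupling}
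We have $d\tilde\omega=c\,dv_1\wedge dv_2\wedge dv_3$.
\end{lem}

\pf The form $d\tilde\omega$ vanishes on three vertical vectors. It vanishes on one horizontal and two vertical vectors because the connection is symplectic. The bracket $[h_w,h_{w'}]$ is the vertical Hamiltonian vector field of the function $f=\tau(w,w')\circ\phi_v$. So for vertical $Y$,
$$d\tilde\omega(h_w,h_{w'},Y)=Yf-\omega_F(X_f,Y)=0 .$$
On three horizontal vectors the bracket terms vanish, and the remaining terms give the cyclic sum in Proposition \ref{anomaly}. \qed\medskip

We shall use the following case of a theorem of G. Lu \cite[Theorem 1.1]{Lu}. Let $N$ be a Riemannian manifold with bounded curvature and positive injectivity radius. Let $(\omega_R,J_R)$, $0\leq R\leq R_0$, be a smooth family of symplectic forms and compatible almost complex structures. Suppose that the metrics $\omega_R(\cdot,J_R\cdot)$ are uniformly equivalent to the given metric. Then the Gromov--Witten invariants of $(N,\omega_R,J_R)$ with at least one compactly supported constraint are defined and do not depend on $R$.

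\medskip\noindent{\bf Proof of Proposition \ref{anomaly}.}
Suppose that $c\neq0$. Exchanging two coordinates if necessary, we may assume that $c<0$. Let $\sigma$ be the area form of the unit sphere $S^2\subset\R^3$, and let $L$ be a bound for $|\tau(w,w')|$ over all unit vectors $w,w'$. On $N=S^2\times F$, with the product metric, put
$$\omega_R=j_R^*\tilde\omega+(1+LR^2)\,\sigma,\qquad j_R(v,y)=(Rv,y).$$
By Lemma \ref{coupling}, $\omega_R$ is closed. For the connection pulled back by $j_R$, its vertical part is $\omega_F$, and its horizontal part lies between $\sigma$ and $(1+2LR^2)\sigma$. So $\omega_R$ is symplectic.

Let $J_F$ be the compatible almost complex structure on $F$ obtained from the metric by polar decomposition. Let $J_R$ equal $J_F$ on vertical vectors, and the lift of the complex structure of $S^2$ on horizontal vectors. The functions $f_{v,w}$ in (\ref{hor}) are smooth on the compact manifold $M$. Hence the horizontal lifts of unit vectors are uniformly bounded when $R$ stays in a bounded interval. Together with Lemma \ref{geom}, this shows that Lu's theorem applies on every interval $[0,R_0]$.

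Consider the genus zero invariant in the class $a=[S^2\times\{y\}]$, with three constraints: a point and two fibres $\{v\}\times F$. For $R=0$ the structure is a product. A stable curve in the class $a$ projects to a curve of zero area in $F$, hence to a point. So exactly one curve meets the constraints. It is regular, and the invariant equals $1$.

On the other hand, Stokes' theorem and Lemma \ref{coupling} give
$$\omega_R(a)=\tfrac43\pi cR^3+4\pi(1+LR^2).$$
This is negative for large $R$. Then there is no stable curve in the class $a$, and the invariant is $0$. This is a contradiction. \qed\medskip

\noindent{\bf Proof of Theorem \ref{main2}.}
A surjection $\f g\to\f g'$ induces a Lie algebroid morphism over the identity of $M$. It carries a solution of (\ref{dybe}) to a solution for the image of $\Omega$. This reduces the last assertion to the reductive case.

Assume (1). Project to $\f g_i$. If $\Omega_i$ is of real type, the double $\f g_i\oplus\f g_i$ is quasi-split by Theorem \ref{hasse}, and so is $\f g_i$. Next project to $\f z$. For an abelian Lie algebra, the components of (\ref{dybe}) listed in \cite[Theorem 4.3]{LX} say the following, up to normalization:
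\begin{itemize}
\item $\pi$ is Poisson, and the vector fields $\theta_v$, $v\in\f z^*$, preserve it;
\item $[\theta_v,\theta_w]=X_{\tau(v,w)}$;
\item $\sum_{\rm cyc}\theta_{v_1}\tau(v_2,v_3)=\Omega_{\f z}(v_1,v_2,v_3)$.
\end{itemize}
Apply Proposition \ref{anomaly} to each three dimensional subspace of $\f z^*$. We get $\Omega_{\f z}=0$, which proves (3).

Assume (3). If $\Omega_i\neq0$, then $\f d(0,\Omega_i)$ is semisimple and quasi-split. By Theorem \ref{hasse}, $\f g_i$ has a complementary Lagrangian subalgebra, which is the graph of some $r_i$ with $\half[r_i,r_i]=\Omega_i$. If $\Omega_i=0$, take $r_i=0$. Then $r=\sum r_i$ satisfies (2). Finally, $\Lambda=r$ solves (\ref{dybe}) on any manifold, so (2) implies (1). \qed

\section{Applications}

We first decide when a product Courant algebroid is a double.

\begin{thm}\label{double}
Let $M$ be a closed manifold and $\f d$ a reductive Lie algebra with an invariant metric of split signature. Then $\mathbb TM\times\f d$ is the double of a Lie bialgebroid if and only if $\f d$ is quasi-split.
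\end{thm}

\pf Necessity follows from Theorem \ref{hasse}. Conversely, a Manin triple $\f d=\f l_+\oplus\f l_-$ gives the transverse Dirac structures $TM\oplus\f l_+$ and $T^*M\oplus\f l_-$. \qed

\begin{ex}{\em
Let $\f g$ be simple and not quasi-split, and let $\f d=\f g\oplus\bar{\f g}$, where the bar reverses the Killing form. The $r$-matrix of \cite{AM} solves (\ref{dybe}) on a ball in $\f g^*$, with $\Omega$ of real type. Hence $\mathbb TM\times\f d$ is a double near every point as soon as $\dim M\geq\dim\f g$. It is also globally a sum of two Lagrangian subbundles. By Theorem \ref{double}, it is not a double for any closed $M$. Moreover, by Theorem \ref{hasse}, the germ of this Lie bialgebroid occurs in no Lie bialgebroid over a closed manifold, transitive or not.
}\end{ex}

Next we consider quasi-Poisson manifolds \cite{AKM}. These are associated with the Manin pair $(\f g\oplus\bar{\f g},\f g)$ of a Lie algebra with an invariant metric.

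\begin{cor}
Let $G$ be a connected Lie group whose Lie algebra $\f g$ is reductive and has an invariant metric. There is a quasi-Poisson $G$-manifold on which $G$ acts freely and properly with closed quotient if and only if $\f g$ is quasi-split. In particular, a compact nonabelian connected group never acts freely on a closed quasi-Poisson $G$-manifold.
\end{cor}

\pf Let $Q\to M$ be a principal $G$-bundle. A quasi-Poisson structure on $Q$ is a section $\Lambda$ of $\wedge^2(TQ/G)$. In local trivializations it is a solution of (\ref{dybe}) with $\f d(0,\Omega)=\f g\oplus\bar{\f g}$; compare \cite{Xu}. So it defines a Lie bialgebroid over $M$ with this isotropy, and Theorem \ref{hasse} applies. Conversely, if $\f g$ is quasi-split, Theorem \ref{hasse} gives a constant solution, and hence a quasi-Poisson structure on $Q=G$. \qed\medskip

Two examples show that our hypotheses are needed. In both, $\f g=\f f^*$ is abelian, $\delta$ is dual to the bracket of a Lie algebra $\f f$, and $\pi=0$. Equation (\ref{mc}) then says that $\theta$ is, up to sign, an action of $\f f$ on $M$, and that $\varphi$ is the Chevalley--Eilenberg differential of $\tau\in\wedge^2\f f^*\otimes C^\infty(M)$.

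\begin{ex}{\em
Let $\f f=\f{sl}(2,\R)$ act on the circle by $\partial_t$, $\cos t\,\partial_t$ and $\sin t\,\partial_t$. Since $\f f$ is unimodular, the differential of $\tau$ is $\sum\theta_i\tau^i$, where the $\theta_i$ are these vector fields and the $\tau^i$ are the components of $\tau$. It vanishes for constant $\tau$. But
$$\cos t\,\partial_t(\sin t)+\sin t\,\partial_t(-\cos t)=1 .$$
So (\ref{mc}) has a solution on the circle with $\varphi\neq0$, and no constant solution. Thus Corollary \ref{const} needs a reductive double, and Theorem \ref{main2} does not extend to $\delta\neq0$.
}\end{ex}

\begin{ex}{\em
Let $\f f=\f{su}(2)$ act by left invariant vector fields on the complement of a point in $SU(2)$. Let $\tau$ be a primitive of the invariant volume form there. The isotropy is $\f f\oplus\f f^*$, with bracket twisted by the volume form. It has a Levi subalgebra $\{v+\lambda\kappa(v,\cdot)\mid v\in\f f\}$ with $\lambda\neq0$, on which the metric is not zero.

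Restrict this Lie bialgebroid to a relatively compact ball $U$. Choose a smooth function $f$ on $SU(2)$ that is positive on $U$ and zero elsewhere. If $X_i$ are the invariant vector fields and $\xi^i$ is a basis of $\f g$, use the frame $fX_i$, $f^{-1}\xi^i$ of $A$ and the dual frame of $A^*$. The summand $T^*U$ of $A^*$ is an abelian ideal with zero anchor. It follows that all anchors and structure functions in these frames are smooth multiples of $f$ and its first derivatives. They therefore extend by zero, and define a Lie bialgebroid over $SU(2)$ with $U$ as a leaf. So in Theorem \ref{main1}(b), the assumption that $\f s$ is an ideal cannot be dropped.
}\end{ex}

\end{document}
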